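\documentclass{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\morse}{morse}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\orb}{\chi^{\mathrm{orb}}}

\begin{document}
\title{Topological invariance of geodesic string counts and stable sky catastrophes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savelyev defined a rational count $F(g,\beta)$ for a complete Finsler metric $g$ whose closed geodesics in the free homotopy class $\beta$ form a compact set, and conjectured that it is a topological invariant. We prove this by giving a formula for $F$ in terms of the homotopy type. The formula frees his product formula and his multiplicity theorem on tori from their geometric hypotheses. On aspherical manifolds we identify $F$ with an $L^2$-Euler characteristic. It equals Wall's characteristic whenever the latter is defined, as conjectured, but Wall's characteristic need not be defined. Finally, we disprove the Reeb sky catastrophe conjecture, which would have given invariance by continuation: $C^0$-stable sky catastrophes occur for Riemannian geodesic flows on every closed manifold of dimension at least three.
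\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a connected manifold with a forward complete Finsler metric $g$. We use the terminology of Savelyev \cite{S26}. A \textbf{\emph{geodesic string}} is the orbit of a constant speed closed geodesic under rotation of the parameter. The set $\pi_1^{inc}(X)$ consists of the nontrivial free homotopy classes that cannot be pushed out of every compact set; for closed $X$ these are all the nontrivial classes. For $\beta\in\pi_1^{inc}(X)$, the metric is \textbf{\emph{$\beta$-taut}} if its class $\beta$ closed geodesics form a compact set, and \textbf{\emph{$\beta$-regular}} if they are nondegenerate. If both conditions hold, one sets
\begin{equation}\label{eq_F}
F(g,\beta)=\sum_o\frac{(-1)^{\morse(o)}}{\mult(o)},
\end{equation}
where $o$ runs over the class $\beta$ strings, $\morse(o)$ is the Morse index and $\mult(o)$ is the multiplicity. The Fuller index extends $F$ to all $\beta$-taut metrics, see Appendix \ref{app_fuller}.

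It is shown in \cite{S26} that $F$ is constant along deformations in which the set of geodesics stays compact, and that it is independent of $g$ when $\beta$ is indivisible. Conjecture 2 there asserts that $F$ is a topological invariant for every $\beta$. Our first result proves this. Let $L_\alpha X$ be the class $\alpha$ component of the free loop space, let $\alpha^k$ be the class of $k$-fold covers of its loops, and let $\chi^{S^1}$ be the Euler characteristic of rational $S^1$-equivariant homology.

\begin{theorem}[Proof in Section \ref{sec_formula}]\label{thm_formula}
Let $\beta\in\pi_1^{inc}(X)$ and let $g$ be $\beta$-taut. There are finitely many pairs $(k,\alpha)$ with $k\geq1$ and $\alpha^k=\beta$. For each of them $H_*^{S^1}(L_\alpha X;\Q)$ is finite dimensional, and
\[
F(g,\beta)=\sum_{k\geq 1}\ \frac1k\prod_{\substack{p\mid k\\ p\ \mathrm{prime}}}(1-p)\ \sum_{\alpha^k=\beta}\chi^{S^1}(L_\alpha X).
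\]
In particular $F(g,\beta)$ depends only on the homotopy type of the pair $(X,\beta)$.
\end{theorem}

Let $\gamma\in\pi_1(X)$ represent $\beta$, and let $Q_\beta$ be the centralizer of $\gamma$ modulo $\langle\gamma\rangle$. For closed aspherical $X$ with a $\beta$-taut metric, \cite[Conjecture 1]{S26} predicts that Wall's rational Euler characteristic $\chi_{\mathrm{Wall}}(Q_\beta)$ is defined and equals $F(g,\beta)$. In the sense of Wall and Brown \cite[Chapter IX]{Br}, this characteristic requires a torsion-free subgroup of finite index. The formula is true, but such a subgroup need not exist.

\begin{theorem}[Proof in Section \ref{sec_aspherical}]\label{thm_aspherical}
Let $X$ be aspherical, let $\beta\in\pi_1^{inc}(X)$, and let $g$ be $\beta$-taut.
\begin{enumerate}
\item $Q_\beta$ acts on a contractible CW complex with finite stabilizers and finitely many orbits of cells, and $F(g,\beta)$ is the $L^2$-Euler characteristic $\chi^{(2)}(Q_\beta)$.
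\item Every torsion-free subgroup of finite index in $Q_\beta$ has a finite classifying space. If there is such a subgroup, then $F(g,\beta)=\chi_{\mathrm{Wall}}(Q_\beta)$.
\item There are examples, with $X$ closed and $g$ Riemannian, in which there is no such subgroup.
\end{enumerate}
\end{theorem}

\subsection{The product formula and tori}
The main tool of \cite{S26} is a product formula, Theorem 7.1 there. It concerns a locally product Riemannian submersion with a finite holonomy orbit, over a closed base with no nonconstant contractible closed geodesics. Such a base is aspherical, and we show that asphericity is enough.

\begin{theorem}[Proof in Section \ref{sec_product}]\label{thm_product}
Let $Z\hookrightarrow X\to Y$ be a fiber bundle of connected manifolds, with $Y$ aspherical. Let $\alpha\in\pi_1^{inc}(Z)$ have image $\beta\in\pi_1^{inc}(X)$. Let $Y_\alpha\to Y$ be the covering corresponding to the stabilizer of $\alpha$ under the holonomy action of $\pi_1(Y)$. If $g$ is any $\beta$-taut metric on $X$ and $g_Z$ is any $\alpha$-taut metric on $Z$, then $H_*(Y_\alpha;\Z)$ is finitely generated and
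\[
F(g,\beta)=\chi(Y_\alpha)\cdot F(g_Z,\alpha).
\]
\end{theorem}

The two metrics may be Finsler and need not be related. If $Y$ is closed and the holonomy orbit $S$ of $\alpha$ is finite, then $\chi(Y_\alpha)=|S|\,\chi(Y)=(-1)^{\dim Y}|S|\,\chi(Y)$, which is the factor in \cite{S26}. For the mapping torus of a pseudo-Anosov map of a closed surface the orbit is infinite, $Y_\alpha=\R$, and the factor is $1$.

On $T^n$, \cite[Theorem 1.3]{S26} says that a prime dividing the multiplicity of one class $\beta$ string divides that of a second one. It assumes that the metric is $\beta$-regular and $\beta$-taut homotopic to a flat one. We remove both assumptions and give the optimal number of strings. Note that if $k$ divides the multiplicity of a class $\beta$ string, then $k$ divides $\beta$ in $\Z^n$.

\begin{theorem}[Proof in Section \ref{sec_torus}]\label{thm_torus}
Let $g$ be any Finsler metric on $T^n$, $n\geq2$, and let $\beta\in\Z^n-\{0\}$.
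\begin{enumerate}
\item If $k$ divides $\beta$, then at least $n$ class $\beta$ strings have multiplicity divisible by $k$, and at least $2^{n-1}$ if $g$ is $\beta$-regular. Both bounds are attained for all $n,\beta,k$.
\item If $g$ is $\beta$-regular with finitely many class $\beta$ strings, then for every odd $m$
\[
\sum_{\mult(o)\in\{m,2m,4m,\dots\}}\frac{(-1)^{\morse(o)}}{\mult(o)}=0,
\]
the sum being over class $\beta$ strings.
\end{enumerate}
\end{enumerate}
\end{theorem}

Part (1) needs only classical critical point theory, applied in the class $\beta/k$. Part (2) uses Theorem \ref{thm_formula}.

\subsection{Sky catastrophes}
One may ask whether the invariance of $F$ has a purely dynamical explanation. The obstacle to continuing closed orbits along a path of vector fields is a sky catastrophe, an escape of orbits to infinite period (Definition \ref{def_sky}). The \emph{Reeb sky catastrophe conjecture} \cite[Conjecture 1]{S18} says that every smooth path of Reeb fields has a $C^0$-nearby path of vector fields without one. As observed in \cite{S26}, it would imply that $F$ is independent of the metric. It is false, even for geodesic flows.

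\begin{theorem}[Proof in Section \ref{sec_sky}]\label{thm_sky}
Let $X$ be a closed manifold of dimension at least $3$, and let $\beta$ be an orientation preserving free homotopy class. There are a smooth path $\{g_t\}$ of Riemannian metrics on $X$ and $\epsilon>0$ with the following property. Let $\{V_t\}$ be any continuous family of smooth vector fields on the cosphere bundle, with $V_t$ $\epsilon$-close in $C^0$ to the geodesic field of $g_t$. Then $\{V_t\}$ has a sky catastrophe in a class projecting to $\beta$.

There is also a smooth path of Reeb fields on $S^1\times S^2$ such that all $C^0$-nearby families have a sky catastrophe.
\end{theorem}

\subsection{Related work}
The indivisible case of Theorem \ref{thm_formula} is \cite[Theorem 2.16]{S26}. From its proof we take the comparison of sublevel sets with those of a nearby regular metric. Equivariant handle decompositions of loop spaces are classical, see Hingston \cite{Hi} and Rademacher \cite{Ra}. The additional point here is that the multiplicities can be recovered from the fixed sets of the finite subgroups of $S^1$. A related local identity, between fixed point indices of iterates and equivariant Euler characteristics, is due to Ginzburg and G\"oren \cite{GG}. Eftekhary \cite{Ef} studies a locally constant integer count of the geodesics below a given length.

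The mechanism behind Theorem \ref{thm_sky} is known in pattern formation as snaking \cite{WC,BK}. We produce it from the spiralling of orbits through a saddle-center neck, as in Conley \cite{Co}. Along our branch of orbits the parameter $t$ oscillates infinitely often, in agreement with \cite[Theorem 1.10]{S18}.

We do not settle Questions 1 and 2 of \cite{S26}, on taut homotopies on $T^2$ and on whether tautness forces asphericity.

\subsection*{Organization of the paper}
Section \ref{sec_setup} states a finiteness theorem for the loop space, from which the results on $F$ follow. Sections \ref{sec_morse} and \ref{sec_formula} prove it and deduce Theorem \ref{thm_formula}. Sections \ref{sec_aspherical}, \ref{sec_product} and \ref{sec_torus} treat aspherical manifolds, fibrations and tori. Section \ref{sec_sky}, which can be read independently, constructs the sky catastrophes. Appendix \ref{app_fuller} lists the properties of the Fuller index that we use.

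\section{Setup and a supporting theorem}\label{sec_setup}

A metric is a smooth, forward complete, possibly nonreversible Finsler metric. All spaces of loops carry the compact-open topology, and $S^1=\R/\Z$ acts on them by rotation. Let $E_g(c)=\int_0^1|\dot c|_g^2\,ds$, with $E_g(c)=\infty$ if $c$ is not absolutely continuous, and put
\[
\Lambda^a=\Lambda^a(g,\beta)=\{c\in L_\beta X\mid E_g(c)<a\}.
\]
If $\beta\in\pi_1^{inc}(X)$, then all loops of class $\beta$ meet some fixed compact set. By completeness, the loops in $\Lambda^a$ lie in a compact set depending only on $a$. Hence $g$ is $\beta$-taut exactly when its class $\beta$ closed geodesics have bounded energy.

If $\alpha^k=\beta$, then also $\alpha\in\pi_1^{inc}(X)$. Taking $k$-fold covers identifies the fixed sets of $\Z_k\subset S^1$ as
\begin{equation}\label{eq_fixed}
(L_\beta X)^{\Z_k}\cong\bigsqcup_{\alpha^k=\beta}L_\alpha X,\qquad
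\Lambda^a(g,\beta)^{\Z_k}\cong\bigsqcup_{\alpha^k=\beta}\Lambda^{a/k^2}(g,\alpha).
\end{equation}
The action of $S^1/\Z_k$ on the left is the rotation action on the right.

All our $S^1$-spaces have finite stabilizers. We call an equivariant map an \textbf{\emph{equivalence}} if it is a weak homotopy equivalence on $\Z_k$-fixed sets for every $k\geq1$. By the equivariant Whitehead theorem \cite[Chapter II]{tD}, maps from $S^1$-CW complexes lift through equivalences up to equivariant homotopy. In particular an equivalence between $S^1$-CW complexes is an equivariant homotopy equivalence.

\begin{definition}
A \textbf{\emph{finite model}} of an $S^1$-space is a finite $S^1$-CW complex $K$ together with an equivalence from $K$ to that space. Writing the cells of $K$ as $e=S^1/\Z_{m(e)}\times D^{d(e)}$, we set
\[
\orb(K)=\sum_e\frac{(-1)^{d(e)}}{m(e)}.
\]
\end{definition}

\begin{theorem}[Proof in Section \ref{sec_formula}]\label{thm_model}
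If $\beta\in\pi_1^{inc}(X)$ and $g$ is $\beta$-taut, then $L_\beta X$ has a finite model $K$ with $\orb(K)=F(g,\beta)$.
\end{theorem}

\section{Morse theory preliminaries}\label{sec_morse}

We recall the approximation by broken geodesics, see \cite[\S16]{Mi}, and \cite{Sh,BL} for Finsler metrics. Fix $b<\infty$ and a sufficiently large integer $N$. For $a\leq b$, let $P^a\subset\Lambda^a$ consist of the loops that are minimizing geodesics on each interval $[j/N,(j+1)/N]$. The vertices identify $P^b$ with an open subset of $X^N$. On it $E_g$ is $C^1$, is smooth near its critical points, and has compact sets $\{E_g\leq a\}$ for $a<b$. The critical points are the closed geodesics, with their usual index and nullity.

Replacing the arcs over $[j/N,(j+s)/N]$ by minimizing geodesics, for $0\leq s\leq1$, does not increase energy. This gives a deformation retraction $r:\Lambda^a\to P^a$ for every $a\leq b$. It is not equivariant, but by \eqref{eq_fixed} we may use such a retraction on each fixed set separately.

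\begin{lemma}\label{lem_regular}
If no class $\beta$ closed geodesic has energy in $[a,b]$, then $\Lambda^a\hookrightarrow\Lambda^b$ is an equivalence. If none has energy $\geq a$, then $\Lambda^a\hookrightarrow L_\beta X$ is an equivalence.
\end{lemma}

\begin{proof}
The hypotheses pass to the roots of $\beta$ in \eqref{eq_fixed}, so it suffices to prove that the maps are weak homotopy equivalences. For the first map, apply the deformation lemma to $E_g$ on $P^b$. For the second, take a map from a compact pair to $(L_\beta X,\Lambda^a)$. By uniform continuity, the homotopy above is defined on this family for large $N$. It moves the map into $(\Lambda^b,\Lambda^a)$ for some finite $b$, and the first statement applies.
\end{proof}

Let $o$ be the string of a closed geodesic $c$ of multiplicity $m$. Let $V_o$ be the sum of the negative eigenspaces of the index form of $c$, taken with respect to a $\Z_m$-invariant $L^2$ product. It is a representation of $\Z_m$ of dimension $\morse(o)$, and consists of smooth vector fields along $c$. For $k\mid m$, the subspace $V_o^{\Z_k}$ is the corresponding space for the geodesic covered $k$ times by $c$. The \emph{handle} of $o$ is $D_o=S^1\times_{\Z_m}D(V_o)$, where $D(V_o)$ is a small closed ball.

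\begin{lemma}\label{lem_handles}
Suppose that $a$ is not a critical value and that all closed geodesics in $\Lambda^a$ are nondegenerate. Then $\Lambda^a$ has a finite model $K$ built by attaching one handle $D_o$ for each string $o$ in $\Lambda^a$. Moreover
\[
\orb(K)=\sum_{o\subset\Lambda^a}\frac{(-1)^{\morse(o)}}{\mult(o)}.
\]
\end{lemma}

\begin{proof}
There are finitely many strings in $\Lambda^a$. Let $\kappa<a$ be a critical value, and let $\kappa'$ be the smaller of $a$ and the next critical value. Let $D$ be the disjoint union of the handles of the strings of energy $\kappa$. Using an auxiliary Riemannian exponential map, define an equivariant map
\[
h:D\to\Lambda^{\kappa'},\qquad h[s,v]=s\cdot\exp_c(v).
\]
If the balls are small, then $E_g(h[s,v])\leq\kappa-\delta|v|^2$ for some $\delta>0$. So $h$ maps $\partial D$ into $\Lambda^\kappa$. We claim that
\begin{equation}\label{eq_attach}
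\Lambda^\kappa\cup_{h|\partial D}D\longrightarrow\Lambda^{\kappa'}
\end{equation}
is an equivalence.

The $\Z_k$-fixed set of $D_o$ is $S^1\times_{\Z_m}D(V_o^{\Z_k})$ if $k\mid m$, and is empty otherwise. Thus on fixed sets \eqref{eq_attach} is a disjoint union of maps of the same kind for the roots of $\beta$, possibly with no handles. It is therefore enough to show that \eqref{eq_attach} is a homotopy equivalence.

Applying $r$, we must show this for $P^\kappa\cup_{rh|\partial D}D\to P^{\kappa'}$. The map $rh$ is smooth, identifies the zero section with the critical circles, and satisfies $E_g(rh[s,v])\leq\kappa-\delta|v|^2$. So its fiber derivative maps each $V_o$ isomorphically onto a maximal negative subspace of the Hessian. In a Morse--Bott chart, deform $rh$ to its fiberwise linearization by rescaling, and then scale the positive component to zero. Throughout, the energy is less than $\kappa$ off the zero section. We end with a parametrization of the negative disc bundles. The claim is now the handle theorem of finite dimensional Morse--Bott theory.

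Suppose that a finite model of $\Lambda^\kappa$ is given; for the lowest critical value it is empty. A $\Z_m$-equivariant triangulation of $D(V_o)$ makes $(D_o,\partial D_o)$ a finite $S^1$-CW pair. Lift $h|\partial D$, up to equivariant homotopy, to a cellular map into the given model, and attach $D$ along the lift. By the claim, the result is a finite model of $\Lambda^{\kappa'}$. An orbit of simplices with stabilizer of order $m'$ has $m/m'$ members. Hence the new cells coming from $D_o$ contribute
\[
\frac{\chi(D(V_o))-\chi(\partial D(V_o))}{m}=\frac{(-1)^{\morse(o)}}{m}
\]
to $\orb$. Induction over the critical values finishes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm_model} and \ref{thm_formula}}\label{sec_formula}

\begin{proof}[Proof of Theorem \ref{thm_model}]
Let $a$ exceed the energies of all class $\beta$ closed $g$-geodesics. Consider metrics $g'$ that agree with $g$ outside a fixed large compact set, and let $g_t$, $t\in[0,1]$, interpolate linearly between the squared norms of $g$ and $g'$. If $g'$ is sufficiently $C^4$-close to $g$, then:
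\begin{enumerate}
\item $\frac12E_g\leq E_{g_t}\leq2E_g$;
\item no $g_t$ has a class $\beta$ closed geodesic with energy in $[a,8a]$.
\end{enumerate}
Indeed, if (2) failed for a sequence $g'\to g$, the Arzel\`a--Ascoli theorem would give a class $\beta$ closed $g$-geodesic of energy at least $a$. We can also arrange that:
\begin{enumerate}
\item[(3)] the class $\beta$ closed $g'$-geodesics of energy at most $8a$ are nondegenerate.
\end{enumerate}
By (1), these geodesics lie in a compact domain independent of $g'$. Regard a neighborhood of this domain as part of a closed Finsler manifold. There the metrics with all closed geodesics nondegenerate are dense \cite{RT}, and we cut off the perturbation outside the domain.

By (2), the class $\beta$ strings of the metrics $g_t$ with energy less than $a$ form a compact open subset of the orbit space of the family. Properties (F1) and (F3) of Appendix \ref{app_fuller} give
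\[
F(g,\beta)=\sum_{o\subset\Lambda^{2a}(g',\beta)}\frac{(-1)^{\morse(o)}}{\mult(o)},
\]
the sum being over $g'$-strings. By Lemma \ref{lem_handles}, this is $\orb(K)$ for a finite model $K$ of $\Lambda^{2a}(g',\beta)$. By (1),
\[
\Lambda^a(g,\beta)\subset\Lambda^{2a}(g',\beta)\subset\Lambda^{4a}(g,\beta)\subset\Lambda^{8a}(g',\beta).
\]
By Lemma \ref{lem_regular}, both composites of two consecutive inclusions are equivalences. Hence all three inclusions are. Since $\Lambda^{4a}(g,\beta)\hookrightarrow L_\beta X$ is also an equivalence, $K$ is a finite model of $L_\beta X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_formula}]
Put $c(k)=\frac1k\prod_{p\mid k}(1-p)$. This function is multiplicative, and $c(p^j)=p^{-j}-p^{-(j-1)}$ for $j\geq1$. Therefore $\sum_{k\mid m}c(k)=1/m$.

Let $K$ be as in Theorem \ref{thm_model}. The finite CW complex $K^{\Z_k}/S^1$ has one cell of dimension $d(e)$ for each cell $e$ of $K$ with $k\mid m(e)$. Hence
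\begin{equation}\label{eq_mobius}
\orb(K)=\sum_e(-1)^{d(e)}\sum_{k\mid m(e)}c(k)=\sum_{k\geq1}c(k)\,\chi(K^{\Z_k}/S^1).
\end{equation}
For an $S^1$-CW complex with finite stabilizers, rational equivariant homology is the rational homology of the quotient. So \eqref{eq_fixed} gives
\[
H_*(K^{\Z_k}/S^1;\Q)\cong\bigoplus_{\alpha^k=\beta}H_*^{S^1}(L_\alpha X;\Q).
\]
The left side is finite dimensional and vanishes for large $k$, while each summand on the right is nonzero in degree $0$. This proves the finiteness statements, and \eqref{eq_mobius} becomes the asserted formula.
\end{proof}

\section{Proof of Theorem \ref{thm_aspherical}}\label{sec_aspherical}

\subsection{Parts (1) and (2)}
Let $K$ be as in Theorem \ref{thm_model}, with universal cover $\widetilde K$, and put $\pi=\pi_1(K)=\pi_1(L_\beta X)$. The circle action lifts to an action of $\R$ on $\widetilde K$ commuting with $\pi$. The element $1\in\R$ acts as a central element $\zeta\in\pi$, which evaluation of loops sends to $\gamma$. Now $\gamma$ has infinite order, since otherwise $\beta^k=\beta$ for infinitely many $k$, against Theorem \ref{thm_formula}. So $\zeta$ has infinite order. Put $Q=\pi/\langle\zeta\rangle$ and $W=\widetilde K/\R$.

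Consider a cell $S^1/\Z_m\times D^d$ of $K$. Its circle represents an element $\zeta_e\in\pi$ with $\zeta_e^m=\zeta$. As $\zeta_e$ has infinite order, the preimage of the cell in $\widetilde K$ is $(\pi\times_{\langle\zeta_e\rangle}\R)\times D^d$. Its image in $W$ is one $Q$-orbit of $d$-cells, with stabilizer $\langle\zeta_e\rangle/\langle\zeta\rangle$ of order $m$. Thus $W$ is a finite $Q$-CW complex with finite stabilizers. Induction over cells shows that $\widetilde K\to W$ is a homotopy equivalence.

The $L^2$-Euler characteristic of such a complex is the alternating sum, over orbits of cells, of the reciprocal orders of the stabilizers \cite[Theorem 6.80]{Lu}. Therefore
\begin{equation}\label{eq_L2}
\chi^{(2)}(W;Q)=\orb(K)=F(g,\beta).
\end{equation}

If $X$ is aspherical, then $L_\beta X$ is aspherical and $\pi$ is the centralizer of $\gamma$. So $Q=Q_\beta$ and $W$ is contractible. A contractible complex with finite stabilizers computes the $L^2$-Betti numbers of the group \cite[Theorem 6.54]{Lu}, which proves (1).

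A torsion-free subgroup $Q'$ of finite index acts freely on $W$. So $W/Q'$ is a finite classifying space for $Q'$. Counting its cells gives $\chi(W/Q')=[Q:Q']\,F(g,\beta)$, which proves (2).

\begin{remark}
Equation \eqref{eq_L2} does not use asphericity. For any $X$, the $\ell^2$-chain complex of $W$ is independent of $g$ up to chain homotopy equivalence, and its Euler characteristic for von Neumann dimension is $F$. It thus has the two properties asked of an orbifold Morse complex in the introduction of \cite{S26}.
\end{remark}

\subsection{Part (3)}
We use a theorem of Raghunathan \cite{Rag}: for suitable $n\geq3$ and $k$, there is a cocompact lattice $\Gamma$ in $G=\operatorname{Spin}(2,n)$ whose preimage in the connected $k$-fold cover of $G$ has no torsion-free subgroup of finite index. By Selberg's lemma we may take $\Gamma$ itself torsion-free.

Let $U\subset G$ be a maximal compact subgroup, and let $U'=\operatorname{Spin}(n)$ be its commutator subgroup. Then $G/U'$ is a principal circle bundle over the irreducible Hermitian symmetric space $\mathcal D=G/U$. Its fiber represents a generator $\zeta$ of $\pi_1(G/U')=\pi_1(G)\cong\Z$. The manifold $X=\Gamma\backslash G/U'$ is closed and aspherical. Its fundamental group is the preimage $\widetilde\Gamma$ of $\Gamma$ in the universal cover of $G$. For $\beta=[\zeta^k]$ we get $Q_\beta=\widetilde\Gamma/\langle\zeta^k\rangle$, which is Raghunathan's group. It remains to find a $\beta$-taut metric.

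Let $\mathfrak g=\mathfrak u\oplus\mathfrak p$ be the Cartan decomposition. Give $\mathcal D$ the metric $g_{\mathcal D}$ defined by the Killing form $B$. Its complex structure is $J=\operatorname{ad}\xi|_{\mathfrak p}$ for a central element $\xi\in\mathfrak u$, and $B(\xi,\xi)=-2n$. Its K\"ahler form is $d\sigma$ for a bounded one-form $\sigma$ \cite{Gr}. Let $\theta$ be the $G$-invariant connection form on $G/U'$ with fiber integral $1$. Then $d\theta=b\,d\sigma$ for a constant $b$. The metric $g_{\mathcal D}+\epsilon\theta^2$ descends to $X$.

A class $\beta$ closed geodesic lifts to a closed geodesic $c:[0,1]\to G/U'$ of class $\zeta^k$. By the geodesic equations of a connection metric, $s=\theta(\dot c)$ is constant, and the projection $x$ of $c$ to $\mathcal D$ satisfies
\[
\nabla_{\dot x}\dot x=\mu J\dot x,\qquad |\mu|=\epsilon|bs|.
\]
After a translation, $x(0)$ is the base point and $\dot x(0)=v\in\mathfrak p$. The Killing field $v+\mu\xi$ has value $v$ and covariant derivative $\mu J$ at that point. So its orbit solves the same equation, and $x(\tau)=\exp(\tau(v+\mu\xi))\,x(0)$. Since $x$ is periodic, this one-parameter group is relatively compact. Hence $B(v+\mu\xi,v+\mu\xi)\leq0$, that is,
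\[
|v|\leq\sqrt{2n}\,\epsilon|bs|.
\]
The closed form $\theta-b\sigma$ has integral $k$ over $c$. Therefore
\[
|s-k|\leq|b|\,\|\sigma\|_\infty|v|\leq\sqrt{2n}\,b^2\|\sigma\|_\infty\,\epsilon\,|s|.
\]
For small $\epsilon$ this forces $|s|\leq2k$. The energy $|v|^2+\epsilon s^2$ is then bounded, so the metric is $\beta$-taut. \qed

\section{Product formula}\label{sec_product}

We first record an algebraic lemma. The finiteness conditions $FP_n$ and $FP$ are as in \cite[Chapter VIII]{Br}.

\begin{lemma}\label{lem_FP}
Let $H$ be a group of finite cohomological dimension. Let $A$ be a finite CW complex, and let $\widehat A\to A$ be a principal $H$-covering such that $H_*(\widehat A;\Z)$ is a finitely generated abelian group.
\begin{enumerate}
\item If $\widehat A$ is nonempty and connected, then $H$ is of type $FP$.
\item If $H$ is of type $FP$, then $\chi(A)=\chi(H)\chi(\widehat A)$.
\end{enumerate}
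\end{lemma}

\begin{proof}
(1) Suppose that the trivial module $\Z$ is of type $FP_n$, as it is for $n=0$. Then so is every $H$-module $M$ that is finitely generated over $\Z$. For $M$ free abelian, tensor a resolution of $\Z$ with $M$. For $M$ finite, pass to a subgroup of finite index acting trivially. The general $M$ is an extension of these two kinds.

Let $C_d$, $Z_d$, $B_d$ be the cellular chains, cycles and boundaries of $\widehat A$. Each $C_d$ is a finitely generated free $\Z H$-module. If $B_d$ is $FP_n$, then so is $Z_d$, being an extension of $H_d(\widehat A)$ by $B_d$. Then so is $B_{d-1}=C_d/Z_d$. By descending induction $B_0$ is $FP_n$, and therefore $\Z=C_0/B_0$ is $FP_{n+1}$. Thus $H$ is $FP_\infty$. Having finite cohomological dimension, it is $FP$.

(2) Choose $H'\subset H$ of finite index acting trivially on $H_*(\widehat A;\mathbb F_2)$. The Cartan--Leray spectral sequence over $\mathbb F_2$ gives
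\[
[H:H']\,\chi(A)=\chi(\widehat A/H')=\chi(H')\chi(\widehat A).
\]
Finally $\chi(H')=[H:H']\,\chi(H)$ by \cite[Theorem IX.6.3]{Br}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_product}]
Let $L'$ be the space of loops in $X$ with contractible projection to $Y$, and let $L^v\subset L'$ consist of the loops lying in a single fiber. The projection from $L'$ to the space $L_0Y$ of contractible loops is a Serre fibration, and $L^v$ is its restriction to the constant loops. Since $Y$ is aspherical, $Y\hookrightarrow L_0Y$ is a weak homotopy equivalence. Hence so is $L^v\hookrightarrow L'$.

The group $\pi_1(Y)$ is torsion-free, so a loop lies in $L'$ whenever its $k$-fold cover does. On $\Z_k$-fixed sets the inclusion $L^v\hookrightarrow L'$ is therefore a copy of itself. Thus it is an equivalence.

Let $H=\pi_1(Y_\alpha)$. The component $L^v_\beta=L^v\cap L_\beta X$ is a bundle over $Y_\alpha$ with fiber $L_\alpha Z$, and $S^1$ acts along the fibers. Its pullback to the contractible universal cover $\widetilde Y$ is $\widetilde Y\times L_\alpha Z$.

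Let $K$ and $K_Z$ be the finite models of $L_\beta X$ and $L_\alpha Z$ given by Theorem \ref{thm_model}. Lift $K\to L_\beta X$ to an equivalence $K\to L^v_\beta$. Pulling back $\widetilde Y\to Y_\alpha$ gives a principal $H$-covering $\widehat K\to K$ and an equivalence $\widehat K\to\widetilde Y\times L_\alpha Z$. So $\widehat K$ is equivariantly homotopy equivalent to $K_Z$. As $K\to Y_\alpha$ is $S^1$-invariant, for each $k$ we obtain a principal $H$-covering
\[
\widehat K^{\Z_k}/S^1\longrightarrow K^{\Z_k}/S^1,\qquad\text{with}\quad \widehat K^{\Z_k}/S^1\simeq K_Z^{\Z_k}/S^1.
\]
For $k=1$, Lemma \ref{lem_FP}(1) shows that $H$ is $FP$. In particular $H_*(Y_\alpha;\Z)$ is finitely generated. Lemma \ref{lem_FP}(2) then gives, for every $k$,
\[
\chi(K^{\Z_k}/S^1)=\chi(Y_\alpha)\,\chi(K_Z^{\Z_k}/S^1).
\]
Multiply by $c(k)$, sum over $k$, and apply \eqref{eq_mobius} to both models.
\end{proof}

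\section{Proof of Theorem \ref{thm_torus}}\label{sec_torus}

For $\alpha\neq0$, evaluation $L_\alpha T^n\to T^n$ is a homotopy equivalence. The Borel construction of $L_\alpha T^n$ is a classifying space for $\Z^n/\Z\alpha$, so
\begin{equation}\label{eq_torus}
H_*^{S^1}(L_\alpha T^n;\Q)\cong H_*(T^{n-1};\Q).
\end{equation}
The class $\beta$ strings with multiplicity divisible by $k$ are exactly the $k$-fold covers of the strings of class $\alpha=\beta/k$. If $g$ is $\beta$-regular, then it is $\alpha$-regular.

\emph{Lower bounds.} We may assume that there are finitely many class $\alpha$ strings. By Lemma \ref{lem_regular}, $\Lambda^a(g,\alpha)\hookrightarrow L_\alpha T^n$ is then an equivalence for large $a$. In the regular case, each handle in Lemma \ref{lem_handles} has relative rational equivariant homology of dimension at most one. By \eqref{eq_torus}, there are at least $2^{n-1}$ handles.

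In general $P^a\simeq T^n$. Choose $n-1$ linearly independent classes in $H^1(P^a;\Q)$ vanishing on $\alpha$. Their product is nonzero. Each of them vanishes on a neighborhood of the critical set, which is a finite union of circles representing rational multiples of $\alpha$. The Lusternik--Schnirelmann theorem gives at least $n$ distinct critical values.

\emph{Sharpness.} Choose coordinates $(x,y)\in S^1\times T^{n-1}$ in which $\beta=(d,0)$, $d>0$. Consider the metric $f(y)^2dx^2+|dy|^2$, with $f=1+\epsilon f_1$ and $\epsilon$ small. A class $\beta$ closed geodesic satisfies
\[
f^2\dot x=c,\qquad \ddot y=c^2f^{-3}\nabla f,
\]
with $0<c\leq2d$, and $y$ lifts to a loop in $\R^{n-1}$, with mean $\bar y$. The right side of the second equation has Lipschitz constant $O(\epsilon)$. Integration by parts gives $\|\dot y\|_{L^2}^2\leq O(\epsilon)\|y-\bar y\|_{L^2}^2$, so $y$ is constant by Wirtinger's inequality.

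The class $\beta$ strings therefore correspond to the critical points of $f_1$, and all have multiplicity $d$. The same estimate for the linearized equation shows that they are nondegenerate if $f_1$ is Morse. Finally, $T^{n-1}$ has a Morse function with $2^{n-1}$ critical points, and a smooth function with $n$ critical points \cite{Ta}.

\emph{Part (2).} Denote the sum in the statement by $\sigma(m)$, and let $k$ be odd. The nontrivial irreducible real representations of $\Z_k$ have dimension two. So a geodesic and its $k$-fold cover have indices of the same parity. If $k$ divides $\beta$, this gives
\[
\sum_{m\ \mathrm{odd},\ k\mid m}\sigma(m)=\frac1k\,F(g,\beta/k)=0,
\]
where the last equality follows from Theorem \ref{thm_formula} and \eqref{eq_torus}. If $k$ does not divide $\beta$, every term on the left is zero. Since $\sigma(m)=0$ for large $m$, descending induction gives $\sigma(m)=0$ for all odd $m$. \qed

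\section{Stable sky catastrophes}\label{sec_sky}

We first construct a path of Reeb flows on $S^1\times S^2$ whose relevant closed orbits can be computed by hand. We then realize these flows as isolated invariant submanifolds of geodesic flows.

\subsection{A path of contact forms}
Fix a smooth even convex function $u$ with $u(0)=0$, $u''(0)>0$ and $u'=1$ on $[1,\infty)$. Note that $u(p)\leq|p|$. Let $\ell$ be a large multiple of $2\pi$, and let $\ell<q_*<\ell'$. Let $w$ be a smooth function on $\R/\ell'\Z$ with
\[
w=50\ \text{on }[0,\ell],\qquad w'<0\ \text{on }(\ell,q_*),\qquad w(q_*)=0,\qquad w'>0\ \text{on }(q_*,\ell').
\]
By stretching $[\ell,\ell']$ we make $w'$ and $w''$ as small as needed.

For $t\in[-3,4]$ consider the area preserving affine map of $\mathbb C$
\[
\phi_t(z)=2\re z+t+\tfrac i2\im z.
\]
The isotopy $2^s\re z+st+i2^{-s}\im z$, $s\in[0,1]$, keeps the disc $|z|\leq3/2$ inside $|z|\leq7$. Reparametrize it and cut off its Hamiltonian. This gives a smooth family of functions $G_t(s,z)$, compactly supported in $(0,1)\times\{|z|<8\}$, such that the time one map of $dz/ds=i\nabla G_t$ equals $\phi_t$ on $|z|\leq3/2$.

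Let $\rho(p)$ be a cutoff function equal to $0$ for $p\leq0$ and to $1$ for $p\geq1$. For $(p,q,z)\in\R\times\R/\ell'\Z\times\mathbb C$ define
\[
H_t=u(p)+\tfrac12(|z|^2-1)-w(q)+\frac{\rho(p)}{\ell}\,G_t\Big(\frac q\ell,\,e^{-iq}z\Big),
\]
where the last term is zero for $q\notin[0,\ell]$. This term is $O(1/\ell)$ in $C^2$. We use $p+iq$ and $z$ as complex coordinates, and put
\[
\lambda=p\,dq+\tfrac12\im(\bar z\,dz),\qquad Y_t=i\nabla H_t,\qquad M_t=H_t^{-1}(0).
\]
Then $d\lambda(v,v')=\langle iv,v'\rangle$. On $M_t$, for large $\ell$,
\[
\lambda(Y_t)=pu'(p)+\tfrac12|z|^2+O(1/\ell)>0.
\]
So $\lambda$ restricts to a contact form $\lambda_t$ on $M_t$, and its Reeb field $R_t$ is a positive multiple of $Y_t$.

Each slice $q=\mathrm{const}$ of $M_t$ is a star-shaped sphere. Radial projection identifies all the $M_t$ with one manifold $M\cong S^1\times S^2$. The $M_t$ differ only where $0<q<\ell$, $|z|<8$ and $p>0$, and there $p\geq18$.

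\begin{lemma}\label{lem_twist}
If $w'$, $w''$ and $1/\ell$ are small enough, there is a vector field $e_1\in\ker\lambda_t$ on $M$, depending smoothly on $t$, with $d\lambda_t([R_t,e_1],e_1)>0$.
\end{lemma}

\begin{proof}
We use the quaternionic frame familiar from index computations on convex energy levels, see \cite{GS}. Let $j$ be a constant orthogonal complex structure on $\mathbb C^2$ anticommuting with $i$. The field $e=j\nabla H_t$ is tangent to $M_t$, is orthogonal to $Y_t$, and has the same length. Let $\mathcal H$ be the Hessian of $H_t$. Then $[Y_t,e]=j\mathcal HY_t-i\mathcal He$, and so
\[
d\lambda([Y_t,e],e)=\langle\mathcal HY_t,Y_t\rangle+\langle\mathcal He,e\rangle.
\]
We show that $\mathcal H$ has positive trace on every $2$-plane tangent to $M_t$.

First drop the last term of $H_t$ and replace $w$ by a constant in $[0,50]$. Then $\mathcal H=u''(p)\,dp^2+|dz|^2$. A tangent vector with $dz=0$ and $dp\neq0$ can occur only where $p=0$, and $u''(0)>0$. So on the tangent space $\mathcal H$ is positive semidefinite with kernel $\R\partial_q$, and its trace on each tangent $2$-plane is positive. By compactness this persists for small $w'$, $w''$ and $1/\ell$.

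The sign of $d\lambda([Y_t,e],e)$ is unchanged if we multiply $Y_t$ by a positive function, or add a multiple of $Y_t$ to $e$. So we may take $e_1=e-\lambda(e)R_t$.
\end{proof}

\subsection{The closed orbits}
Over $q\in[\ell,\ell']$ the flow of $Y_t$ is
\[
\dot q=u'(p),\qquad\dot p=w'(q),\qquad\dot z=iz,\qquad\text{with}\quad u(p)=w(q)+\tfrac12(1-|z|^2).
\]
Consider an orbit leaving $q=\ell$ with $p>0$. If $|z|>1$, it turns back before $q_*$. If $|z|=1$, then $(p,q)$ converges to $(0,q_*)$. If $|z|<1$, it reaches $q=\ell'$ after a time $\Theta(|z|)$, and its $z$ coordinate there is
\[
\tau(z)=e^{i\Theta(|z|)}z.
\]
The time $\Theta(r)$ is a smooth function of $r^2$, and $\Theta(r)\to\infty$ as $r\to1$.

Over $q\in[0,\ell]$, for $p\geq1$, we have $\dot q=1$, and $e^{-iq}z$ follows the flow of $G_t$ in the time $q/\ell$. As $\ell\in2\pi\Z$, an orbit entering at $q=0$ with $p>0$ and $|z|\leq1$ leaves at $\phi_t(z)$. The return map to $q=\ell$ on the disc $|z|<1$, $p>0$ is thus $\phi_t\circ\tau$.

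Let $I=(-1,\ell+1)\subset\R/\ell'\Z$. We may assume that $w\geq49$ on $I$. Define the compact set
\[
U=\{q\notin I,\ p\geq-\tfrac14\}\cup\{q\in\bar I,\ p\geq1\}\subset M.
\]
It does not depend on $t$, and it lies in the interior of the solid torus $M^+=\{p\geq-\frac13\}$.

\begin{lemma}\label{lem_isolating}
An orbit of $R_t$ that stays in $U$ for all time satisfies $p\geq0$ and $|z|\leq1$ whenever $q\in[\ell,\ell']$. It lies in the interior of $U$.
\end{lemma}

\begin{proof}
Suppose that $p<0$ at a point of the orbit with $q\in[\ell,q_*]$. In forward time $p$ decreases and $q$ enters $I$, so the orbit leaves $U$. For $q\in[q_*,\ell']$ argue in backward time. If $|z|>1$ at a point with $q\in[\ell,\ell']$, then the orbit cannot reach $q_*$ from there. So in one of the time directions it turns around and has a point with $p<0$. This proves the first statement.

If $q\in\bar I-(0,\ell)$, it follows that $p\geq w\geq49$. If $q\in(0,\ell)$, the orbit came from $q=0$ with $|z|\leq1$, so $|z|<8$ and $p\geq18$. Points with $p>1$, and points with $q\notin\bar I$ and $p\geq0$, are interior points of $U$.
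\end{proof}

For $t_0\in(-3,-1)$, let $\mathcal Z\subset\mathbb C\times[t_0,4]$ be the compact set
\[
\mathcal Z=\{(z,t)\mid|z|<1,\ \phi_t\tau(z)=z\}\ \cup\ \{(z,t)\mid|z|=|\phi_t^{-1}(z)|=1\}.
\]

\begin{lemma}\label{lem_snake}
For a suitable $t_0$, there is an open and closed subset $\mathcal Z_1\subset\mathcal Z$ that misses $t=4$ and meets $t=t_0$ in a single point $(z_0,t_0)$. Moreover $|z_0|<1$, and $z_0$ is a nondegenerate fixed point of $\phi_{t_0}\tau$.
\end{lemma}

\begin{proof}
Each point of $\mathcal Z$ satisfies $z=\phi_t(e^{i\vartheta}z)$ for some $\vartheta$, with $\vartheta=\Theta(|z|)$ if $|z|<1$. The imaginary part of this equation is $\im((2-e^{i\vartheta})z)=0$, and the real part determines $t$. The solutions are
\[
z=r\,\frac{2-e^{-i\vartheta}}{|2-e^{i\vartheta}|},\qquad t=r f(\vartheta),\qquad\text{where}\quad f(\vartheta)=\frac{4-5\cos\vartheta}{\sqrt{5-4\cos\vartheta}},\quad r\in\R.
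\]
Here $r=\pm|z|$ has the sign of $\re z$, and $|\re z|\geq|z|/3$. So $r$ is a continuous function $\mathcal Z\to[-1,1]$. The function $f$ is monotone in $\cos\vartheta$, with range $[-1,3]$.

For $|r|<1$ there is exactly one solution, and it has $t=T(r):=rf(\Theta(|r|))$. The function $T$ is smooth and $T(0)=0$. Since $\Theta\to\infty$, we have $\liminf_{r\to-1}T(r)=-3$. Choose a regular value $t_0\in(-3,-1)$ of $T$, and let $r_0$ be the largest $r<0$ with $T(r)=t_0$. Then $T'(r_0)>0$, so no point of $\mathcal Z$ has $r$ slightly less than $r_0$. Hence
\[
\mathcal Z_1=\{r\geq r_0\}
\]
is open and closed in $\mathcal Z$. Its points with $r>r_0$ have $t_0<t\leq3$. For $r<0$ this holds by the choice of $r_0$, and for $r\geq0$ because $f\geq-1$.

It remains to show that $\Psi(z)=z-\phi_0\tau(z)$ has invertible derivative at $z_0$. Along the curve of solutions $\Psi=T(r)$, so the image of $d\Psi$ contains $\R$. The derivative of $\im\Psi$ in the direction $iz_0$ is
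\[
\tfrac12\re\big((2-e^{i\vartheta})z_0\big)=\tfrac12r_0|2-e^{i\vartheta}|\neq0.
\]
So $d\Psi$ is onto.
\end{proof}

From now on $t\in[t_0,4]$.

\subsection{From Reeb flows to geodesic flows}
Let $e_1$ be as in Lemma \ref{lem_twist}, and put $e_2=-[R_t,e_1]$. The flow preserves $\ker\lambda_t$, so $e_2\in\ker\lambda_t$. The lemma says that
\[
c:=d\lambda_t(e_1,e_2)=\lambda_t([e_2,e_1])>0.
\]
Thus $R_t,e_1,e_2$ is a frame, and $[R_t,e_2]=ae_1+be_2$ for some functions $a,b$. Let $h_0,h_1,h_2$ be the values of a covector on this frame.

Let $n=\dim X$, and let $(y,\eta)$ be canonical coordinates over the ball $D=\{|y|\leq\frac12\}\subset\R^{n-3}$. For constants $A,B>0$, define a Riemannian metric $g_t$ on $M\times D$ by its Hamiltonian
\[
\tfrac12(1-|y|^2)\,(h_0^2+Ah_1^2+Bh_2^2)+\tfrac12|\eta|^2.
\]
Put $\nu=(h_1,h_2,y,\eta)$. Poisson brackets of the $h_i$ are given by Lie brackets of the frame. So on the part $h_0>0$ of the unit cotangent bundle, up to terms $O(|\nu|^2)$,
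\[
\dot h_1=(Bc-1)h_2,\qquad\dot h_2=(a-Ac)h_1+bh_2,\qquad\dot y=\eta,\qquad\dot\eta=y.
\]
The set $\{\nu=0,\ h_0=1\}$ is an invariant copy of $M$, on which the geodesic flow is the flow of $R_t$. For $\Phi=h_1h_2-\langle y,\eta\rangle$ we find
\[
\dot\Phi=(a-Ac)h_1^2+bh_1h_2+(Bc-1)h_2^2-|y|^2-|\eta|^2+O(|\nu|^3).
\]
Choose $B$ small and $A$ large, so that the quadratic part is negative definite on all of $M$ for all $t$. Then there is $\delta>0$ such that
\begin{equation}\label{eq_lyap}
\dot\Phi\leq-\delta|\nu|^2\qquad\text{whenever }|\nu|\leq\delta,\ h_0>0.
\end{equation}

Since $n\geq3$ and $\beta$ preserves orientation, we can embed $M^+\times D$ in $X$ so that the positive $q$-circle represents $\beta$. Extend the metrics $g_t$ to $X$, smoothly in $t$. We identify their unit cotangent bundles with a fixed cosphere bundle $C$ by radial projection.

\subsection{Proof of Theorem \ref{thm_sky}}
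Let $N_t\subset C$ consist of the unit covectors over $U\times D$ with $h_0>0$ and $|\nu|\leq\delta$. For small $\delta$, the union $N=\bigcup_tN_t\times\{t\}$ is compact, and $\dot q>0$ on the part of $N$ where $q\in\bar I$.

Consider a geodesic that stays in $N_t$ for all time. By \eqref{eq_lyap}, both of its limit sets lie in $\{\nu=0\}$, where $\Phi=0$. As $\Phi$ is monotone along the geodesic, it vanishes identically, and then so does $\nu$. The geodesic is therefore an $R_t$-orbit in $U$. By Lemma \ref{lem_isolating}, it lies in the interior of $N$ in $C\times[t_0,4]$.

Now let $\{V_t\}$ be $\epsilon$-close to the geodesic fields. Let $\mathcal A\subset\mathcal O(\{V_t\})$ consist of the pairs $(o,t)$ such that $o$ lies in $N_t$ and $q$ has degree one on $o$. For small $\epsilon$, we still have $\dot q>0$ where $q\in\bar I$. So such an orbit has multiplicity one and crosses $q=\ell$ exactly once. Let $z(o)$ be its $z$ coordinate at the crossing; this is a continuous function on $\mathcal A$. All these orbits lie in one free homotopy class of $C$, which projects to $\beta$.

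\emph{Claim.} Given a neighborhood of $\mathcal Z$, the following holds for all sufficiently small $\epsilon$. Each $(o,t)\in\mathcal A$ lies in the interior of $N$, and $(z(o),t)$ lies in the given neighborhood. Moreover, $\sup_o|\nu|$ tends to zero with $\epsilon$, uniformly on $\mathcal A$.

To prove this, take families with $\epsilon_j\to0$, elements $(o_j,t_j)$ of the corresponding sets $\mathcal A$, and a point on each $o_j$. After passing to a subsequence, $t_j\to t$, and the trajectories through these points converge locally uniformly to a $g_t$-geodesic that stays in $N_t$ for all time. The limit has $\nu=0$ and lies in the interior of $N$. This gives the first and last assertions.

For the remaining one, take the points to be the crossings with $q=\ell$, so that $z(o_j)\to z$. The limit orbit previously crossed $q=0$ at some $z'$. By Lemma \ref{lem_isolating}, $|z|\leq1$ and $|z'|\leq1$, so $z=\phi_t(z')$.
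\begin{itemize}
\item If $|z|=|z'|=1$, then $(z,t)\in\mathcal Z$.
\item If $|z|<1$, then the limit orbit crosses $q=\ell$ transversally at $\phi_t\tau(z)$ after a finite time. Each $o_j$ has only one crossing point, so $\phi_t\tau(z)=z$.
\item If $|z'|<1$, the same argument in backward time gives $\tau^{-1}(z')=z$.
\end{itemize}
In every case $(z,t)\in\mathcal Z$, and the claim follows.

By the claim, $\mathcal A$ is open and closed in $\mathcal O(\{V_t\})$. Choose small disjoint open neighborhoods $O_1$ of $\mathcal Z_1$ and $O_2$ of $\mathcal Z-\mathcal Z_1$. For small $\epsilon$, the set
\[
\mathcal A_1=\{(o,t)\in\mathcal A\mid(z(o),t)\in O_1\}
\]
is also open and closed. By Lemma \ref{lem_snake}, its slice at $t=4$ is empty.

Consider the slice at $t=t_0$. The closed $g_{t_0}$-geodesic $o_0$ given by $z_0$ is nondegenerate. Indeed, a fixed vector of its linearized return map gives a periodic solution of the linear equations for $\nu$. This solution vanishes, because $\Phi$ strictly decreases along nonzero solutions. So the vector is tangent to $\{\nu=0\}$, and it is zero by Lemma \ref{lem_snake}.

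For small $O_1$ and $\epsilon$, the slice of $\mathcal A_1$ at $t_0$ consists exactly of the orbits given by fixed points of the return map of $V_{t_0}$ on a small transversal to $o_0$. This map is $C^0$-close to the unperturbed return map. So the slice is compact, and by (F2) its Fuller index is $\pm1$.

Suppose that every element of this slice lies in a compact open subset of $\mathcal O(\{V_t\})$. Cover the slice by finitely many such subsets, and intersect their union with $\mathcal A_1$. The result is a compact open set whose end slices have indices $\pm1$ and $0$. This contradicts (F3), so $\{V_t\}$ has a sky catastrophe.

For the Reeb fields $R_t$ on $M\cong S^1\times S^2$, the same proof applies with $N_t=U$ and no variables $\nu$. \qed

\appendix
\section{Fuller index and sky catastrophes}\label{app_fuller}

For a nowhere zero smooth vector field $V$, let $\mathcal O(V)$ be the space of its closed orbits, multiple covers included, modulo rotation. For a family $\{V_t\}$ that is continuous in $C^0$, with $t$ in a compact interval, let $\mathcal O(\{V_t\})$ be the space of pairs $(o,t)$ with $o\in\mathcal O(V_t)$. Fuller \cite{Fu} assigns a rational index to each compact open subset of $\mathcal O(V)$; see also \cite[Appendix A]{S26}. We use three properties.
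\begin{enumerate}
\item[(F1)] A finite set of nondegenerate orbits has index $\sum_o i(o)/\mult(o)$, where $i(o)$ is the fixed point index of the return map along $o$.
\item[(F2)] Suppose that a compact open set consists of multiplicity one orbits, each meeting a given transversal once. Then its index is the fixed point index of the first return map on the corresponding set of fixed points.
\item[(F3)] The two end slices of a compact open subset of $\mathcal O(\{V_t\})$ have the same index.
\end{enumerate}

For a nondegenerate closed geodesic of class $\beta$, Hill's formula \cite{BT} gives $i(o)=\varepsilon(X,\beta)\,(-1)^{\morse(o)}$. Here $\varepsilon(X,\beta)$ is $(-1)^{\dim X-1}$ if $\beta$ preserves orientation, and the opposite sign otherwise. For a $\beta$-taut metric, $F(g,\beta)$ is the Fuller index of the set of all lifted class $\beta$ strings, multiplied by $\varepsilon(X,\beta)$ so that \eqref{eq_F} holds. This sign is suppressed in \cite{S26}. It is a topological invariant of $(X,\beta)$, so it does not affect Conjecture 2 there.

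\begin{definition}[\cite{S18,S26}]\label{def_sky}
The family $\{V_t\}$ has a \textbf{\emph{sky catastrophe}} in a free homotopy class if some closed orbit of the initial vector field in that class lies in no compact open subset of $\mathcal O(\{V_t\})$.
\end{definition}

In \cite{S26} the orbit may lie at either end of the family, so Theorem \ref{thm_sky} holds for that definition as well.

\end{document}
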